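\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\cM{\mathcal M}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[On the free boundary Euler equations]
{Generic growth of Sobolev norms for the free boundary Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two-dimensional perfect fluids with a free boundary, with or
without gravity and surface tension. We show that a solution can stay bounded
for a long time only if certain oscillatory integrals of its initial vorticity
are unusually small. It follows that, for every initial domain and a dense
$G_\delta$ set of initial velocities in $H^s$, $s>6$, the solution either breaks
down or grows at least like a power of $t$ along a sequence of times.
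\end{abstract}
\maketitle

\section{Introduction}
This paper is about the long time behaviour of the free boundary Euler equations
\begin{equation}\label{E}
\begin{cases}
\partial_t u+u\cdot\nabla u+\nabla P=-g e_2,\quad \dv u=0 & \text{in }\Omega(t),\\
P=\beta\mathcal H & \text{on }\Gamma(t).
\end{cases}
\end{equation}
The fluid domain $\Omega(t)$ lies in $\Sigma=\R^2$ or
$\Sigma=(\R/2\pi\mathbb Z)\times\R$ and has compact boundary. The boundary
consists of a nonempty free part $\Gamma(t)$, which moves with the fluid and has
curvature $\mathcal H$, and possibly of a fixed wall, disjoint from $\Gamma(t)$,
to which $u$ is tangent. The constants $g,\beta\ge0$ are arbitrary. This setting
contains liquid drops, and periodic water waves in deep water or over any bottom.

The problem is locally well-posed in Sobolev spaces, under the Taylor sign
condition if $\beta=0$ (see \cite{CS,IPTT,Li,SZ,ZZ}). It has many global bounded
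solutions, such as travelling and quasi-periodic waves \cite{BBHM,CoSt}, and it
has solutions which break down \cite{CCFGG}. Much less is known about the fate
of a typical solution with vorticity (see \cite{IP}). For a fixed domain,
Yudovich conjectured that loss of smoothness in infinite time occurs for a
substantial set of flows \cite{MSY,Y}. Alazard and Said \cite{AS} recently proved
this on the torus and on the plane, in the sense of Baire category. Our purpose
is to prove the corresponding statement for \eqref{E}, together with a rate of
growth.

We measure the size of a solution as follows. Let $H^\sigma(\Omega)$ be the space
of restrictions to $\Omega$ of elements of $H^\sigma(\Sigma)$, with the quotient
norm. Let $[\Omega]_m$ be the infimum of the numbers $M\ge2$ with the following
property. For each $q\in\Gamma$, in Cartesian coordinates centred at $q$ whose
second axis is the inner normal,
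\begin{equation}\label{graph}
\Omega\cap B(q,1/M)=\{x_2>f(x_1)\}\cap B(q,1/M),\qquad \|f\|_{H^m(\R)}\le M,
\end{equation}
with $f(0)=f'(0)=0$. Thus $[\Omega]_m$ is large if the free boundary is large in
$H^m$, or close to touching itself or the wall. We put
$$
\cM_\sigma(t):=\|u(t)\|_{H^\sigma(\Omega(t))}+[\Omega(t)]_{\sigma-1}.
$$
Finally, $V^s(\Omega_0)$ denotes the Hilbert space of divergence free fields in
$H^s(\Omega_0)$ which are tangent to the wall.

\begin{theorem}\label{th1}
Let $s\ge\sigma>\max(6,s-\frac14)$. There exists $\gamma>0$, depending only on $s$
and $\sigma$, with the following property. For every initial domain with
$[\Omega_0]_{\sigma-1}<\infty$ there is a dense $G_\delta$ set
$\mathcal G\subset V^s(\Omega_0)$ such that every solution of \eqref{E} which has
initial velocity in $\mathcal G$ and exists for all $t\ge0$ satisfies
$$
\sup_{t\ge0}\,(1+t)^{-\gamma}\cM_\sigma(t)=\infty .
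$$
\end{theorem}

In particular, no open set of data in $H^s$ gives rise only to global bounded
solutions. Every global bounded solution, whatever its amplitude, is therefore
unstable in $H^s$ under rotational perturbations. The growth is seen even in norms
weaker than that of the data. The theorem does not say whether breakdown or growth
occurs for a given datum. It also says nothing about irrotational data, which form
a meagre set, or about genericity in $C^\infty$.

To our knowledge, the earlier results on growth for \eqref{E} concern particular
data. Hu, Luo and Yao \cite{HLY} and Tu \cite{Tu} constructed capillary waves whose
vorticity gradient grows double exponentially as long as they exist. There the
growth takes place at a flat bottom, as in the fixed domain example of Kiselev and
\v Sver\'ak \cite{KS}. See also Luo and Yang \cite{LY} and the account given there
of a result of Hu on drops. Large finite growth for waves with constant vorticity
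is obtained in \cite{LMMT}. Our argument takes place at the free surface and needs
neither a wall nor a symmetry.

The proof in \cite{AS} has two steps. A virial identity shows that the
differential of the Lagrangian flow is unbounded for every nonzero datum, and an
argument of Koch \cite{Ko} transfers this growth to the vorticity of nearby
solutions. The authors indicate that their virial approach extends to other fixed
domains. With a free boundary the conclusion of the first step is false:
Gerstner's wave has nonconstant vorticity and a time periodic flow. We use a
different mechanism, which needs no Lagrangian growth.

This mechanism is known in oceanography as western intensification
\cite{Lig,Pe}. On a background vorticity $x_2$, the model for a small disturbance
is $\partial_t\zeta+\partial_1\Delta^{-1}\zeta=0$. The envelope of a wave
$e^{iNx_2}A(t,x_1)$ then drifts along the level lines of the background at speed
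$N^{-2}$. When it reaches a shore it cannot cross it, and so it piles up there. To
make use of this, we have to follow a nonlinear solution, about which we know only
a bound, for a time $N^2$. On such a time scale we cannot compare it with any other
solution. Instead we work with the single quantity
$$
I(t)=\int_{\Omega(t)} F(\omega)\,\chi\,dx,\qquad \omega=\curl u,
$$
where $F$ oscillates at frequency $N$ and $\chi$ is a cutoff. The cutoff lives on a
strip of level lines, between the free surface and a front. If the front moves at
the drift speed, then $I$ is almost conserved. Once the front has reached the
surface, $I$ is small. Hence it was small at $t=0$, which is false for generic data.

Some ingredients have precedents. The Baire scheme is that of Hani \cite{Ha} and of
\cite{AS}. Functionals which detect the high frequencies of the initial vorticity
were used by Shnirelman \cite{Sh} and Said \cite{Sa} to prove growth of the
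Lagrangian flow. Choosing the speed of a high frequency wave so as to cancel its
interaction with a low frequency one is a standard device of geometric optics,
used for an instability problem in \cite{KT}. No result of these papers is needed
below.

Section 2 contains the preliminaries, including a system of coordinates which
moves with the fluid. In Section 3 we estimate oscillatory integrals at a fixed
time, and in Section 4 we construct the quantity $I$. The resulting constraint on
the initial vorticity is Theorem \ref{th2} in Section 5. Theorem \ref{th1} is
deduced from it in Section 6.

\medskip

{\bf Notation.}
We write $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$,
$\curl u=\nabla^\perp\cdot u$ and $D_t=\partial_t+u\cdot\nabla$. The unit tangent
$\tau$ to $\Gamma$ is oriented so that $\nu=\tau^\perp$ is the inner normal, and
$\partial_\tau$ is the derivative in arclength. Solutions are classical: $u$ and
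$\nabla u$ are $C^1$ in $(t,x)$ up to the boundary, and the flow $X_t$ of $u$ is a
diffeomorphism of $\overline{\Omega_0}$ onto $\overline{\Omega(t)}$. It preserves
area, and
\begin{equation}\label{frozen}
\omega(t,X_t(x))=\omega_0(x),\qquad
\nabla^\perp\omega(t,X_t(x))=DX_t(x)\,\nabla^\perp\omega_0(x).
\end{equation}

In Sections 2--5 we fix $m>5$ and $0<\delta\le1/12$, while $M\ge2$ is a bound for
the solution. There $A\lesssim B$ and $A=O(B)$ mean $|A|\le M^CB$, and ``$N$ is
large'' means $N\ge M^C$. The exponent $C$ may change from line to line. It depends
only on $m$, $\delta$ and the number of derivatives involved.

\section{Preliminaries}
Fix $\rho\in C_0^\infty(B(0,1))$ with integral one and with vanishing moments of
all orders between $1$ and $m+1$. For $\mu\ge1$ put $\rho_\mu(x)=\mu^2\rho(\mu x)$
and $f^\mu=\rho_\mu*f$. We use the same notation for functions of one variable.

\begin{lemma}\label{moll}
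For $0\le\alpha\le m+1$,
$$
\|f-f^\mu\|_{L^2}\le C\mu^{-\alpha}\|f\|_{H^\alpha}.
$$
For $n\le4$ the following bounds hold at a point $x$, with the norms taken on
$B(x,1/\mu)$:
\begin{gather}
|\nabla^j(f-f^\mu)|\le C\mu^{j-n}\|f\|_{C^n}\ \ (j\le n),\qquad
|\nabla^jf^\mu|\le C_j\mu^{j-n}\|f\|_{C^n}\ \ (j\ge n),\nonumber\\
|u\cdot\nabla f^\mu-(u\cdot\nabla f)^\mu|\le C\mu^{-3}\|u\|_{C^3}\|f\|_{C^3}.
\label{comm}
\end{gather}
\end{lemma}
{\bf Proof of Lemma \ref{moll}.}
The first bound follows from $|1-\hat\rho(\xi)|\le C|\xi|^\alpha$. The next two
follow from Taylor's formula and from differentiating $\rho_\mu$. The expression in
\eqref{comm} equals
$$
\int\rho_\mu(z)\,\big(u(x)-u(x-z)\big)\cdot\nabla f(x-z)\,dz .
$$
Expand $u(x-z)$ to second order and $\nabla f(x-z)$ to first order in $z$. The
factor multiplying $\rho_\mu$ is a polynomial of degree three without constant
term, which integrates to zero, plus a remainder bounded by
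$C|z|^3\|u\|_{C^3}\|f\|_{C^3}$.
\qed

\medskip

Consider now a solution with
\begin{equation}\label{bound}
\cM_{m+1}(t)\le M,\qquad 0\le t\le T.
\end{equation}
At each time we extend $u$ to $\Sigma$ with norm at most $2M$ in $H^{m+1}$. We keep
the letters $u$ and $\omega=\curl u$ for the extensions, and we assume nothing about
their dependence on $t$ outside the fluid. By the Sobolev embedding, the $C^4$ norms
of $u$, of $\omega$ and of the graphs $f$ in \eqref{graph} are $O(1)$.

We need a particle on the surface at which the level lines of $\omega$ stay
transversal to $\Gamma(t)$. We find it next to a maximum of $\omega_0|_{\Gamma_0}$.

\begin{lemma}\label{trans}
There is $C_1\ge1$, depending only on $m$, such that the following holds. Assume
\eqref{bound}, and let $p\in\Gamma_0$ satisfy
$$
\partial_\tau\omega_0(p)=0,\qquad
-\partial_\tau^2\omega_0(p)\,|\nabla\omega_0(p)|^2\ge1/M.
$$
Let $q\in\Gamma_0$ lie at arclength $d\in(0,M^{-C_1}]$ from $p$ in the direction of
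$\tau$. Then
$$
\partial_\tau\omega(t,X_t(q))\le-d\,M^{-C_1},\qquad 0\le t\le T.
$$
\end{lemma}
{\bf Proof of Lemma \ref{trans}.}
Let $w_t(l)$ be the value of $\omega(t)$ at the point of $\Gamma(t)$ at signed
arclength $l$ from $X_t(p)$. Then $\|w_t\|_{C^3}\lesssim1$. The flow acts on
arclength by an increasing $C^1$ map $L_t$ with $L_t(0)=0$, and
$w_t\circ L_t=w_0$. Put $\Lambda=L_t'(0)>0$. Comparing Taylor expansions, we get
$w_t'(0)=0$ and $\Lambda^2w_t''(0)=w_0''(0)$. The vector $\nabla^\perp\omega_0(p)$
is tangent to $\Gamma_0$, so \eqref{frozen} gives
$|\nabla\omega(t,X_t(p))|=\Lambda|\nabla\omega_0(p)|$. Consequently
$$
w_t''(0)\,|\nabla\omega(t,X_t(p))|^2
$$
does not depend on $t$. Since $|\nabla\omega|\lesssim1$, there is $c=M^{-C}<1$ such
that $c\le-w_t''(l)\le1/c$ for $|l|\le c$ and all $t$. Thus
$$
cl^2/2\le w_t(0)-w_t(l)\le l^2/(2c),\qquad |l|\le c.
$$
Let $d\le c^3$. For $0\le l\le d$ we have
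$w_t(0)-w_t(L_t(l))=w_0(0)-w_0(l)<c^3/2$, so that $L_t(l)\ne c$. By continuity
$L_t(d)<c$. Then $L_t(d)^2/(2c)\ge cd^2/2$, that is, $L_t(d)\ge cd$. Hence
$w_t'(L_t(d))\le-c^2d$.
\qed

\medskip

From now until the end of Section 5 we assume \eqref{bound} and
\begin{equation}\label{west}
\partial_\tau\omega(t,q(t))\le-1/M,\qquad q(t):=X_t(q),\quad 0\le t\le T,
\end{equation}
for some $q\in\Gamma_0$. Put $h_*=\omega_0(q)$. The next lemma provides coordinates
which are constant along trajectories, and yet are controlled by \eqref{bound}
however large $t$ is.

\begin{lemma}\label{box}
There is $r=M^{-C}$, independent of $t$, with $r\|\nabla\omega\|_{L^\infty}^2\le1$
and the following property. Let $Q=(h_*-r,h_*+r)\times(-r,r)$. For each $t\in[0,T]$
there are an open set $U(t)\subset B(q(t),1/M)$ containing $q(t)$ and a function
$y=y(t,\cdot)$ on $U(t)$ such that:

{\rm(i)} $(\omega,y)$ is a diffeomorphism of $U(t)$ onto $Q$, with inverse
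$Y(t,\cdot)$. The derivatives of $y$ and $Y$ of order at most three are $O(1)$.

{\rm(ii)} $\nabla^\perp\omega\cdot\nabla y=-1$. In particular $Y$ preserves area.

{\rm(iii)} $U(t)\cap\Omega(t)=\{y>0\}$ and $U(t)\cap\Gamma(t)=\{y=0\}$. In the
coordinates \eqref{graph} at $q(t)$,
\begin{equation}\label{mono}
\partial_1\omega+f'(x_1)\,\partial_2\omega\le-1/(2M)\quad\text{on }U(t).
\end{equation}

{\rm(iv)} $X_t(Y(0,h,y))=Y(t,h,y)$ for $y\ge0$. In particular $D_ty=0$ in the fluid.
\end{lemma}
{\bf Proof of Lemma \ref{box}.}
By \eqref{west} and the $C^2$ bounds on $\omega$ and $f$, the inequality in
\eqref{mono} holds on a disc $B$ of radius $M^{-C}$ around $q(t)$. Thus $\omega$
decreases strictly along $\Gamma(t)\cap B$. If $r$ is a sufficiently small power of
$1/M$, each value $h$ with $|h-h_*|\le r$ is taken at exactly one point $q_h(t)$ of
this arc. Define $Y$ by
$$
\partial_yY=-\nabla^\perp\omega(t,Y),\qquad Y(t,h,0)=q_h(t).
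$$
Decreasing $r$, we ensure that these curves stay in $B$ for $|y|\le r$, that
$r\|\omega\|_{C^4}\le1$, and that $r\|\nabla\omega\|_{L^\infty}^2\le1$. Gronwall's
inequality then gives $\|Y\|_{C^3}\lesssim1$.

We have $\omega(t,Y)=h$. Moreover $x_2-f(x_1)$ increases strictly along each curve,
by \eqref{mono}. So $Y$ is injective, and (iii) holds on $U(t):=Y(t,Q)$. Also
$\det(\partial_hY,\partial_yY)=-\partial_hY\cdot\nabla\omega=-1$. This proves (i)
and (ii).

The flow carries the arc $\{q_h(0):|h-h_*|<r\}$ to an arc of $\Gamma(t)$ through
$q(t)$ on which $|\omega-h_*|<r$. This arc cannot contain $q_{h_*\pm r}(t)$, and
hence $X_t(q_h(0))=q_h(t)$. By \eqref{frozen}, the curve $y\mapsto X_t(Y(0,h,y))$
solves the differential equation defining $Y(t,h,\cdot)$. This gives (iv).
\qed

\medskip

By the bounds on $\nabla\omega$ and $\nabla y$, a disc of radius $M^{-C}$ centred at
a point of $U(t)$ where $|\omega-h_*|\le r/2$ and $|y|\le r/2$ is contained in $U(t)$.

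\section{Oscillatory integrals at a fixed time}
Fix an even function $\phi\in C_0^\infty(-1,1)$ with $0\le\phi\le1$ and $\phi=1$ on
$[-\frac12,\frac12]$. For $N\ge1$ and $h\in\R$ we set
\begin{equation}\label{F}
\ell:=N^{-1/2},\qquad F(z):=e^{iNz}\,\phi\Big(\frac{z-h}{\ell}\Big).
\end{equation}
Then
\begin{equation}\label{Fb}
|F^{(j)}|\le C_jN^j,\qquad |F'-iNF|\le CN^{1/2},\qquad |F''+N^2F|\le CN^{3/2}.
\end{equation}
In this section and the next, $N$ is large and $|h-h_*|\le r/4$. We work on the strip
$$
S=S(t):=\{x\in U(t):\ |\omega-h|\le2\ell,\ |y|\le r/2\},
$$
whose area is at most $4\ell$. We separate low and high frequencies by setting
$$
\mu:=N^{1-\delta},\qquad \theta:=\omega^\mu,\qquad \zeta:=\omega-\theta,\qquad
v:=u-u^\mu .
$$
Thus $\curl v=\zeta$. Since $1/\mu\le N^{-11/12}$, every disc of radius $1/\mu$
centred in $S$ lies in $U(t)$, and $y$ varies by less than $\ell/4$ on it. So $y^\mu$
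is defined on $S$, and $\dv v=0$ on $S\cap\{y\ge\ell/2\}$. Lemma \ref{moll} gives
\begin{equation}\label{L2}
\|\zeta\|_{L^2}\lesssim\mu^{-m},\qquad \|v\|_{L^2}\lesssim\mu^{-m-1},
\end{equation}
and, on $S$,
\begin{equation}\label{Linf}
|v|+|\zeta|+|\nabla\zeta|\lesssim\mu^{-3},\qquad
|y-y^\mu|+|\nabla(y-y^\mu)|\lesssim\mu^{-2}.
\end{equation}
In particular $|\zeta|\le\ell/2$ and $|y-y^\mu|\le\ell/2$ on $S$.

We call a smooth function $a$ on $S$ \emph{slow} if it vanishes for $|y|\ge r/3$ and
if $|\nabla^ja|\lesssim N\mu^j$ for every $j\ge0$. The derivatives of order $j$ of
$\nabla\theta$, $\nabla y^\mu$, $\phi((\theta-h)/\ell)$, and of fixed smooth functions
of $(y^\mu-\mathrm{const})/\ell$ with bounded derivatives, are all $O(\mu^j)$. We use
this below without comment.

\begin{lemma}\label{static}
Let $a$ be slow. If $a$ vanishes for $y\le\ell$, then
\begin{align}
\Big|\int_SF(\omega)\,a\,dx\Big|
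&\lesssim N\mu^{-m}\|a\|_{L^2(S)}+N^{-2m},\label{s1}\\
\Big|\int_SF(\omega)\,a\,dx-\int_SF'(\theta)\,\zeta\,a\,dx\Big|
&\lesssim N^2\mu^{-2m}\|a\|_{L^\infty(S)}+N^{-2m}.\label{s2}
\end{align}
If instead we only assume $|a|\le1$, then
\begin{equation}\label{s3}
\Big|\int_{S\cap\Omega(t)}F(\omega)\,a\,dx\Big|
\lesssim N\mu^{-m}\|a\|_{L^2(S)}+\mu^{-m}.
\end{equation}
\end{lemma}
{\bf Proof of Lemma \ref{static}.}
The function $F(\theta)a$ is smooth and compactly supported in the interior of $S$.
Use the coordinates \eqref{graph} at $q(t)$ and put
$L=\partial_1+(f^\mu)'(x_1)\partial_2$. By \eqref{mono}, \eqref{Linf} and
$\|f-f^\mu\|_{C^1}\lesssim\mu^{-3}$, we have $L\theta\le-1/(4M)$ on $S$. The field $L$
is divergence free and tangent to the curve $x_2=f^\mu(x_1)$. Therefore
$$
\int e^{iN\theta}\,b\,dx=\frac iN\int e^{iN\theta}\,L\Big(\frac{b}{L\theta}\Big)\,dx
$$
for smooth $b$ compactly supported in $S$, both when the integrals are over $S$ and
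when they are over $S\cap\{x_2>f^\mu\}$. Start from $b=\phi((\theta-h)/\ell)\,a$. Each
application of this formula gains a factor $O(\mu/N)=O(N^{-\delta})$. After
$\lceil(2m+1)/\delta\rceil$ steps we obtain
\begin{equation}\label{nonstat}
\Big|\int_SF(\theta)\,a\,dx\Big|+\Big|\int_{S\cap\{x_2>f^\mu\}}F(\theta)\,a\,dx\Big|
\lesssim N^{-2m}.
\end{equation}
By \eqref{Fb},
$$
|F(\omega)-F(\theta)|\le CN|\zeta|,\qquad
|F(\omega)-F(\theta)-F'(\theta)\zeta|\le CN^2|\zeta|^2 .
$$
Together with \eqref{L2} and \eqref{nonstat} this proves \eqref{s1} and \eqref{s2}.
For \eqref{s3} we note in addition that $S\cap\Omega(t)$ and $S\cap\{x_2>f^\mu\}$
differ by a set of area at most $\|f-f^\mu\|_{L^1(-1,1)}\lesssim\mu^{-m}$.
\qed

\section{Construction of an almost conserved quantity}
We now take $T=N^2$. Given $\eta_0\in[3\ell,r/4]$, let the position $\eta(t)$ of the
front solve
\begin{equation}\label{ray}
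\dot\eta=-\frac1{N^2\,|\nabla\omega(t,Y(t,h,\eta))|^2},\qquad \eta(0)=\eta_0 .
\end{equation}
By Lemma \ref{box} the right-hand side is continuous in $t$ and Lipschitz in $\eta$,
and
$$
rN^{-2}\le-\dot\eta\lesssim N^{-2}.
$$
Hence $\eta$ reaches the value $3\ell$ at some time $t_1\le N^2$.

Fix a smooth function $\kappa$ with $0\le\kappa\le1$, equal to $1$ on $(-\infty,-1]$
and to $0$ on $[1,\infty)$. For $0\le t\le t_1$ define
$$
\chi:=\kappa\Big(\frac{y^\mu-\eta(t)}{\ell}\Big),\qquad
I(t):=\int_{S(t)\cap\Omega(t)}F(\omega)\,\chi\,dx .
$$
We have $\chi=1$ where $y\le\ell$. Where $y\ge\ell/2$, the function $y^\mu$ involves only
values of $y$ inside the fluid. So $\chi$ does not depend on the extensions, and it is
$C^1$ in $(t,x)$.

\begin{lemma}\label{cons}
For $0\le t\le t_1$,
$$
|I'(t)|\lesssim N^{-3/2+\delta}\mu^{-m}.
$$
\end{lemma}
{\bf Proof of Lemma \ref{cons}.}
The set $S(t)\cap\Omega(t)$ moves with the fluid and $D_t\omega=0$. Therefore
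$$
I'=\int F(\omega)\,D_t\chi\,dx=\int_S F(\omega)\,k\,(D_ty^\mu-\dot\eta)\,dx,\qquad
k:=\frac1\ell\,\kappa'\Big(\frac{y^\mu-\eta}{\ell}\Big).
$$
The function $k$ is slow and is supported in
$$
\Pi:=S\cap\{|y-\eta|\le2\ell\}\subset\{y\ge\ell\}.
$$
The set $\Pi$ has area $16/N$, and
\begin{equation}\label{kb}
|k|\lesssim N^{1/2},\qquad |\nabla k|\lesssim N,\qquad \|k\|_{L^2(S)}\lesssim1 .
\end{equation}
Since $\partial_ty=-u\cdot\nabla y$ in the fluid, on $\Pi$ we have
$$
D_ty^\mu=u\cdot\nabla y^\mu-(u\cdot\nabla y)^\mu=v\cdot\nabla y^\mu+R,\qquad
R:=u^\mu\cdot\nabla y^\mu-(u\cdot\nabla y)^\mu .
$$
The product $kR$ is slow, and $|R|\lesssim\mu^{-3}$ by \eqref{comm} and \eqref{Linf}.
We split
\begin{align*}
I'&=\int_SF(\omega)\,kR\,dx
-\dot\eta\int_S\big(F(\omega)-F'(\theta)\zeta\big)\,k\,dx\\
&\quad+\int_S\big(F(\omega)-F(\theta)\big)\,k\,v\cdot\nabla y^\mu\,dx\\
&\quad+\int_S\big(F(\theta)\,k\,v\cdot\nabla y^\mu-\dot\eta\,F'(\theta)\,k\,\zeta\big)\,dx\\
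&=:I_1+I_2+I_3+I_4 .
\end{align*}
By \eqref{s1}, \eqref{s2} and \eqref{L2} respectively, together with \eqref{kb},
$$
|I_1|\lesssim N\mu^{-m-3}+N^{-2m},\qquad
|I_2|\lesssim N^{1/2}\mu^{-2m},\qquad
|I_3|\lesssim N^{3/2}\mu^{-2m-1}.
$$
Since $m>5$ and $\mu\ge N^{11/12}$, each of these is $O(N^{-3/2}\mu^{-m})$.

It remains to treat $I_4$. Each of its two terms, estimated separately, is too large by
a factor $N^{1/2}$. The speed \eqref{ray} is chosen so that they cancel. As
$\zeta=\nabla^\perp\cdot v$, an integration by parts gives
$$
I_4=\int_\Pi v\cdot G\,dx,\qquad
G:=F(\theta)\,k\,\nabla y^\mu+\dot\eta\,\nabla^\perp\big(F'(\theta)\,k\big).
$$
By \eqref{Fb} and \eqref{kb},
$$
\nabla^\perp\big(F'(\theta)k\big)=-N^2F(\theta)\,k\,\nabla^\perp\theta+O(N^2).
$$
Let $\xi$ and $\xi'$ be the values of $\nabla\omega$ and $\nabla y$ at the point
$Y(t,h,\eta)$. On $\Pi$ we have $\nabla\theta=\xi+O(\ell)$ and
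$\nabla y^\mu=\xi'+O(\ell)$, by \eqref{Linf} and Lemma \ref{box}(i). Also
$-N^2\dot\eta=|\xi|^{-2}\lesssim1$. Hence
$$
G=F(\theta)\,k\,\Big(\xi'+\frac{\xi^\perp}{|\xi|^2}\Big)+O(1).
$$
By Lemma \ref{box}(ii), $\xi'\cdot\xi^\perp=-1$. The vector in parentheses is therefore
orthogonal to $\xi^\perp$. It equals $\lambda\xi$, where
$\lambda=\xi'\cdot\xi/|\xi|^2=O(1)$ does not depend on $x$. Using \eqref{Fb} and
\eqref{kb} once more, we get
$$
G=\lambda F(\theta)\,k\,\nabla\theta+O(1)
=\frac{\lambda}{iN}\,\nabla\big(F(\theta)\,k\big)+O(1)\quad\text{on }\Pi.
$$
The function $F(\theta)k$ is smooth and supported in $\Pi$, where $\dv v=0$. So the
gradient does not contribute to $I_4$, and
$$
|I_4|\lesssim\|v\|_{L^2}\,|\Pi|^{1/2}\lesssim N^{-1/2}\mu^{-m-1}
=N^{-3/2+\delta}\mu^{-m}.
$$
This finishes the proof of Lemma \ref{cons}.
\qed

\section{A constraint on the initial vorticity}
For a disc $B(x_0,2d)\subset\Omega_0$, and $F$ as in \eqref{F}, we set
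\begin{equation}\label{J}
a(x):=\phi\Big(\frac{|x-x_0|}{d}\Big),\qquad
J(u_0):=\int_{\Omega_0}F(\curl u_0)\,a\,dx .
\end{equation}

\begin{theorem}\label{th2}
Let $m>5$ and $0<\varepsilon\le1/2$. There is $C_2\ge1$ such that the following holds
for $M\ge2$ and $N\ge M^{C_2}$. Suppose that a solution of \eqref{E} with initial
velocity $u_0$ satisfies \eqref{bound} and \eqref{west} with $T=N^2$. Suppose also that
$$
d\ge N^{-1/4},\qquad B(x_0,2d)\subset\Omega_0\cap B(q,M^{-C_2}).
$$
Then, for every $h\in\R$,
$$
|J(u_0)|\le M^{C_2}\,N^{1/2-m+\varepsilon}.
$$
\end{theorem}

\begin{remark}
A bound for $\omega_0$ in $H^m$ alone allows $J$ to be of size $d^{1/2}N^{3/4-m}$. The
theorem says that a bounded solution must start from a vorticity which is almost a quarter
of a derivative better than this, in the direction normal to its own level lines.
\end{remark}

{\bf Proof of Theorem \ref{th2}.}
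Take $\delta=\varepsilon/(m+1)$, so that
$N^{1/2+\delta}\mu^{-m}=N^{1/2-m+\varepsilon}$. If $C_2$ is large, the disc
$B(q,M^{-C_2})$ lies in $U(0)$, and on it $|\omega_0-h_*|\le r/8$ and $|y|\le r/8$. If
$|h-h_*|>r/4$, then $J(u_0)=0$. So we may assume $|h-h_*|\le r/4$ and use Sections 3
and 4.

The first step is to estimate $I$ at the time $t_1$, when $\eta=3\ell$. On
$S\cap\Omega(t_1)$ the function $\chi$ agrees with
$$
a_1:=\chi\cdot\kappa(-2-y^\mu/\ell).
$$
This function is slow, bounded by one, and supported in $|y|\le5\ell$. Hence
$\|a_1\|_{L^2(S)}\lesssim\ell$, and \eqref{s3} gives
$|I(t_1)|\lesssim N^{1/2}\mu^{-m}$. Integrating the bound of Lemma \ref{cons} over
$[0,t_1]\subset[0,N^2]$, we find
\begin{equation}\label{I0}
\Big|\int_{S(0)\cap\Omega_0}F(\omega_0)\,
\kappa\Big(\frac{y^\mu-\eta_0}{\ell}\Big)\,dx\Big|
\lesssim N^{1/2+\delta}\mu^{-m},\qquad 3\ell\le\eta_0\le r/4 .
\end{equation}

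The second step is to approximate $a$ by a superposition of these cutoffs. Everything is
now taken at $t=0$. Put $\tilde a(\eta_0)=a(Y(0,h,\eta_0))$. The support of $a$ is at
distance at least $d$ from $\Gamma_0$. Since $|\partial_yY|\lesssim1$, we have
$y\ge M^{-C}d\ge3\ell$ there. Moreover $y$ varies by $O(d)$ on this support. Thus $\tilde a$
is supported in $[3\ell,r/4]$, and
$$
\|\tilde a'\|_{L^\infty}\lesssim1/d,\qquad \|\tilde a'\|_{L^1}\lesssim1 .
$$
Define on $S$
$$
a_0:=-\int\tilde a'(\eta_0)\,\kappa\Big(\frac{y^\mu-\eta_0}{\ell}\Big)\,d\eta_0 .
$$
This function vanishes for $y\le\ell$, because $\int\tilde a'=0$, and it is slow. By
\eqref{I0},
$$
\Big|\int_SF(\omega_0)\,a_0\,dx\Big|\lesssim N^{1/2+\delta}\mu^{-m}.
$$
The function $\eta_0\mapsto\kappa((z-\eta_0)/\ell)$ differs from the indicator function of
$\{\eta_0>z\}$ only for $|\eta_0-z|\le\ell$. Hence
$|a_0-\tilde a(y^\mu)|\lesssim\ell/d$. On $S$ we also have
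$|a-\tilde a(y)|+|\tilde a(y)-\tilde a(y^\mu)|\lesssim\ell/d$. It follows that
$$
\|a-a_0\|_{L^2(S)}\lesssim\ell^{3/2}/d\le N^{-1/2}.
$$
The function $a-a_0$ is slow and vanishes for $y\le\ell$, so \eqref{s1} yields
$$
\Big|\int_SF(\omega_0)\,(a-a_0)\,dx\Big|\lesssim N^{1/2}\mu^{-m}.
$$
Since $F(\omega_0)a$ is supported in $S$, adding the two integrals proves Theorem
\ref{th2}.
\qed

\begin{remark}
We have used only that the vorticity is transported and that $\Gamma(t)$ moves with the
fluid. The condition on the pressure in \eqref{E} has played no role. Theorem \ref{th2}
thus holds as well for an elastic surface, for each side of an interface between two
homogeneous fluids, and at a rigid wall.
\end{remark}

\section{Lack of uniform bounds}
We turn to the proof of Theorem \ref{th1}. Put
$$
m=\sigma-1,\qquad \vartheta=\sigma-s+\tfrac14\in(0,\tfrac14],\qquad
\varepsilon=\vartheta/4,\qquad \gamma=\frac{\vartheta}{64\,C_1C_2},
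$$
where $C_1$ and $C_2$ are the constants of Lemma \ref{trans} and Theorem \ref{th2}. Let
$E(N)\subset V^s(\Omega_0)$ be the set of initial velocities for which there is a solution on
$[0,N^2]$ with $\cM_\sigma(t)\le N^{3\gamma}$.

We call $u_*\in V^s(\Omega_0)$ \emph{nondegenerate} if $\omega_*=\curl u_*$ satisfies
\begin{equation}\label{nd}
\partial_\tau\omega_*(p)=0,\qquad \partial_\tau^2\omega_*(p)<0,\qquad
\nabla\omega_*(p)\ne0
\end{equation}
at some point $p\in\Gamma_0$. In this section $c$ and $C$ may depend on $s$, $\Omega_0$ and
$u_*$, but not on $N$. The symbol $O(\cdot)$ and the words ``$N$ is large'' have their usual
meaning.

\begin{lemma}\label{inst}
Let $u_*$ be nondegenerate. For all large $N$ there is a divergence free field
$b\in C_0^\infty(\Omega_0)$ with $\|b\|_{H^s}\le CN^{-\vartheta/8}$ such that at least one of
$u_*+b$ and $u_*-b$ lies outside the closure of $E(N)$.
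\end{lemma}
{\bf Proof of Lemma \ref{inst}.}
Let $q\in\Gamma_0$ lie at arclength $d_1=N^{-4C_1\gamma}$ from $p$ in the direction of $\tau$,
and put
$$
d=N^{-\vartheta/4},\qquad x_0=q+4d\,\nu(q).
$$
For large $N$ we have $B(x_0,2d)\subset\Omega_0\cap B(q,N^{-\vartheta/8})$. Let
$\theta_*=\omega_*^{1/\ell}$ be the mollification of $\omega_*$ at scale $\ell=N^{-1/2}$, and
take $h=\theta_*(x_0)$. Define $F$, $a$ and $J$ by \eqref{F} and \eqref{J}. We set
$$
b=\nabla^\perp\psi,\qquad \psi=A\,a\,\re F(\theta_*),\qquad A=N^{-s-3/4}.
$$

We first estimate $b$. Since $\omega_*\in C^4$, Lemma \ref{moll} gives
$|\theta_*-\omega_*|\le CN^{-2}$ and $\|\theta_*\|_{C^4}\le C$ on $B(x_0,d)$. On this disc
$\nabla\theta_*$ tends uniformly to $\nabla\omega_*(p)\ne0$ as $N\to\infty$. Choose Cartesian
coordinates centred at $x_0$ with first axis along $\nabla\omega_*(p)$. Then $(\theta_*,x_2)$ are
coordinates on the disc, with Jacobian bounded above and below. The support $D$ of $\psi$ therefore
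has area at most $Cd\ell$. Also $|\nabla^j\psi|\le C_jAN^j$ for all $j$. Interpolating between
integer orders, we obtain
$$
\|b\|_{H^s}\le CAN^{s+1}(d\ell)^{1/2}=Cd^{1/2}=CN^{-\vartheta/8}.
$$

Next we show that $b$ changes $J$ substantially. By \eqref{Fb}, the function
$z:=\curl b=\Delta\psi$ satisfies
$$
z=-AN^2|\nabla\theta_*|^2\,a\,\re F(\theta_*)+O(AN^{3/2}).
$$
In particular $|z|\le CN^{-2}$. Using \eqref{Fb} again, we get
$$
F(\omega_*+z)-F(\omega_*-z)=2z\,\big(iNF(\theta_*)+O(N^{1/2})\big).
$$
Multiply by $a$, integrate over $D$ and take the imaginary part. This gives
$$
\operatorname{Im}\big(J(u_*+b)-J(u_*-b)\big)
=-2AN^3\int|\nabla\theta_*|^2a^2\big(\re F(\theta_*)\big)^2dx+O(AN^{5/2}d\ell).
$$
For large $N$, the image of $B(x_0,d/2)$ under $(\theta_*,x_2)$ contains the rectangle
$|\theta_*-h|\le\ell/2$, $|x_2|\le d/4$. There $a=1$ and $\re F(\theta_*)=\cos(N\theta_*)$. Since
$N\ell\to\infty$, the last integral is at least $cd\ell$. Therefore
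\begin{equation}\label{lower}
|J(u_*+b)-J(u_*-b)|\ge cAN^3d\ell=c\,N^{7/4-s-\vartheta/4}.
\end{equation}

Suppose now that $u_*\pm b$, with a given sign, is the limit of a sequence $u_n\in E(N)$. As $b$
vanishes near $\Gamma_0$, the vorticities $\omega_n$ converge to $\omega_*$ in $C^2$ near $p$. By
\eqref{nd}, there are points $p_n\to p$ of $\Gamma_0$ with $\partial_\tau\omega_n(p_n)=0$ and
$-\partial_\tau^2\omega_n(p_n)|\nabla\omega_n(p_n)|^2\ge c$ for large $n$. For large $n$ the
arclength from $p_n$ to $q$ lies in $[d_1/2,2d_1]$. If $N$ is large, depending only on $u_*$ and
the fixed parameters, then Lemma \ref{trans} applies with the bound $N^{3\gamma}$. It shows that the
solution issued from $u_n$ satisfies
$$
\partial_\tau\omega(t,X_t(q))\le-\tfrac12N^{-7C_1\gamma},\qquad 0\le t\le N^2 .
$$
So \eqref{bound} and \eqref{west} hold with $M=N^{8C_1\gamma}$, and $M^{C_2}=N^{\vartheta/8}$. We
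apply Theorem \ref{th2} and let $n\to\infty$. Since $J$ is continuous on $V^s(\Omega_0)$,
$$
|J(u_*\pm b)|\le N^{\vartheta/8}\,N^{3/2-\sigma+\vartheta/4}=N^{7/4-s-5\vartheta/8}.
$$
By \eqref{lower}, this cannot hold for both signs when $N$ is large.
\qed

\medskip

Nondegenerate data are dense. Indeed, given $u_0\in V^s(\Omega_0)$, let $p$ be a point where
$\omega_0|_{\Gamma_0}$ is maximal. Multiplying a polynomial by a cutoff, we find a smooth function
$\psi_0$, supported in a small disc around $p$ which avoids the wall, such that near $p$
$$
\Delta\psi_0=-|x-p|^2+\lambda\,\nu(p)\cdot(x-p).
$$
If $\lambda\ne0$ is small compared with the radius of curvature at $p$, then at this point
$\partial_\tau\Delta\psi_0=0$, $\partial_\tau^2\Delta\psi_0<0$ and
$\partial_\nu\Delta\psi_0=\lambda$. Hence $u_0+\alpha\nabla^\perp\psi_0$ satisfies \eqref{nd} for
all $\alpha>0$ with at most one exception.

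For $K\in\mathbb N$, let $E_K$ be the set of initial velocities in $V^s(\Omega_0)$ for which there is
a global solution with $\cM_\sigma(t)\le K(1+t)^\gamma$ for all $t\ge0$. Then $E_K\subset E(N)$ for all
large $N$. By Lemma \ref{inst}, no nondegenerate datum is an interior point of $\overline{E_K}$. Thus
$\overline{E_K}$ has empty interior. By Baire's theorem,
$$
\mathcal G:=V^s(\Omega_0)\setminus\bigcup_{K\in\mathbb N}\overline{E_K}
$$
is a dense $G_\delta$ set, and it has the property stated in Theorem \ref{th1}.
\qed

\end{document}
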